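\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Common zeros of quasimodular forms]{Common zeros of quasimodular forms of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a B\'ezout theorem for quasimodular forms: $n$ such forms in $n$ variables have a common zero in the polydisc $|q_k|<1$ as soon as the $k$-th form has positive weight in the $k$-th variable. No genericity is assumed. More generally, the $n$-th power of the transcendental disc $q\mapsto[E_2:E_4:E_6]$ meets every subvariety of $\PP(1,2,3)^n$ that meets all products of lines. For such a subvariety of dimension $n$, the solutions are Zariski dense unless a discriminant vanishes identically or there is a curve of solutions along which two variables are isogenous. This proves cases of the Existential Closedness with Derivatives conjecture in any number of variables.
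\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Eisenstein series $E_2$, $E_4$ and $E_6$ occur throughout number theory, geometry and mathematical physics. They generate the ring of quasimodular forms, which contains the modular forms of level one and all their derivatives. An equation between modular forms is an algebraic problem on a modular curve. Once $E_2$ enters, the problem becomes transcendental, and it changes from one fundamental domain to the next.

The aim of this paper is to solve \emph{systems} of such equations in any number of variables. Let $\HH$ be the upper half plane, $\D$ the open unit disc and $q=e^{2\pi i\tau}$. We regard
\begin{gather*}
E_2=1-24\sum_{m\ge1}\sigma_1(m)q^m,\\
E_4=1+240\sum_{m\ge1}\sigma_3(m)q^m,\qquad E_6=1-504\sum_{m\ge1}\sigma_5(m)q^m
\end{gather*}
and $\Delta=(E_4^3-E_6^2)/1728$ as functions of $\tau\in\HH$ or of $q\in\D$. A \emph{quasimodular form of weight $(w_1,\dots,w_n)$} is a polynomial in the $3n$ functions $E_2(\tau_k),E_4(\tau_k),E_6(\tau_k)$ which is homogeneous of weight $w_k$ in the $k$-th triple. It is a holomorphic function on $\D^n$.

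Holomorphic functions of several variables obey no general principle of B\'ezout or Picard type, as the Fatou--Bieberbach maps show. Quasimodular forms do.

\begin{theorem}\label{thm1}
Let $F_1,\dots,F_n$ be quasimodular forms in $n$ variables. If $F_k$ has positive weight in $\tau_k$ for every $k$, then $F_1,\dots,F_n$ have a common zero in $\D^n$.
\end{theorem}

The value $q_k=0$ has to be allowed because of $\Delta$.

Much is known when $n=1$. El Basraoui and Sebbar \cite{ES} showed that $E_2$ has infinitely many inequivalent zeros, and Sebbar \cite{Se} recently counted them. Chen and Lin \cite{CL} located all zeros of $E_2'=\frac{\pi i}{6}(E_2^2-E_4)$. Reduced to one fundamental domain of $\Gamma_0(2)$, these zeros are values at rational points of a function $\tau(C)$ of a real parameter, and they fill three curves densely. Derivatives of other modular forms are treated in \cite{GO,vIR}, and arbitrary equations in one variable in \cite{AEM}. We know of no general existence theorem for $n\ge2$.

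Theorem \ref{thm1} suggests a wider question: \emph{which algebraic systems have a solution?} To answer it, let $\cP=\PP(1,2,3)$ be the quotient of $\C^3\setminus\{0\}$ by $(x_1,x_2,x_3)\sim(\lambda x_1,\lambda^2x_2,\lambda^3x_3)$, and put
\[
\bE=[E_2:E_4:E_6]\colon\D\to\cP,\qquad \cE=\bE(\D),\qquad p_\infty=\bE(0)=[1:1:1].
\]
We also write $\Delta=(x_2^3-x_3^2)/1728$. A \emph{solution} of a closed algebraic set $V\subset\cP^n$ is a point of $V\cap\cE^n$. We identify it with the corresponding point of $\D^n$. For $K\subset\{1,\dots,n\}$ let $\pr_K$ be the projection to $\cP^K$. We call $V$ \emph{broad} if it has an irreducible component $W$ with
\[
\dim\pr_KW\ge|K|\quad\text{for all }K.
\]
This says that no subsystem is overdetermined.

\begin{theorem}\label{thm2}
Every broad closed algebraic set $V\subset\cP^n$ has a solution.
\end{theorem}

Broadness is exactly the condition under which $V$ meets every product of $n$ lines (Lemma \ref{broad}). So the disc $\cE$ behaves like a complete algebraic curve, although it is Zariski dense in $\cP$.

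The next question is: \emph{how many solutions are there, and where do they lie?} A \emph{diagonal family} of $V$ is a holomorphic arc of solutions along which two of the variables $\tau_k(t),\tau_l(t)$ are nonconstant and satisfy $\tau_l=g\tau_k$ for some $g\in GL^+(2,\Q)$.

\begin{theorem}\label{thm3}
Let $V\subset\cP^n$ be irreducible, broad and of dimension $n$. Suppose that no $\Delta(p_k)$ vanishes identically on $V$ and that $V$ has no diagonal family. Then there are an open box $U\subset\R^n$ and a real analytic map $(\tau_1,\dots,\tau_n)\colon U\to\HH^n$ with the following property. If the matrices
$\gamma_k=\left(\begin{smallmatrix}a_k&b_k\\c_k&d_k\end{smallmatrix}\right)\in SL(2,\Z)$
satisfy
\[
C:=(-d_1/c_1,\dots,-d_n/c_n)\in U,
\]
then $(\gamma_1\tau_1(C),\dots,\gamma_n\tau_n(C))$ is an isolated solution of $V$. These solutions are Zariski dense in $V$.
\end{theorem}

\begin{remark}\label{rem}
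(1) The map $\tau(C)$ is the analogue, for a general system, of the curves of Chen and Lin. Unlike them, we make no uniqueness claim. Since $\im\gamma_k\tau_k(C)\asymp c_k^{-2}$ on compact parts of $U$, there are $\gg(y_1\cdots y_n)^{-1}$ isolated solutions with $0\le\operatorname{Re}\tau_k<1$ and $\im\tau_k\ge y_k$, for all small $y_k>0$.

(2) The hypothesis on diagonal families cannot simply be deleted. Let $V\subset\cP^4$ be the closure of the set of quadruples $([s_k:x_2:x_3])_{k=1}^4$ with $\Delta\ne0$ in which $s_1,\dots,s_4$ are distinct and have cross-ratio $i$. It is irreducible and broad of dimension $4$. By property (ii) in Section \ref{sec2}, such a quadruple could be a solution only if its cross-ratio were rational.
\end{remark}

\begin{corollary}\label{cor}
{\rm(1)} Let $F_0,\dots,F_n$ be quasimodular forms of the same weight $(w_1,\dots,w_n)$, with all $w_k>0$ and with no common zero in $\D^n$. Then $[F_0:\dots:F_n]\colon\D^n\to\PP^n$ is surjective.

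{\rm(2)} Let $V$ be irreducible, broad and of dimension $n$, with no $\Delta(p_k)$ identically zero. If all solutions are isolated, or if no solution has two coordinates $q_k=q_l=0$, then the solutions are Zariski dense in $V$.
\end{corollary}

A second motivation is the \emph{Existential Closedness with Derivatives} conjecture of Aslanyan and Kirby \cite[Conjecture 1.6]{AK}. It predicts that a polynomial system in $\tau_k,j(\tau_k),j'(\tau_k),j''(\tau_k)$ has Zariski dense solutions if it is not overdetermined and forces no constant coordinate and no modular relation. Aslanyan, Eterovi\'c and Mantova \cite{AEM} proved it for $n=1$. Aslanyan \cite{As} has proved the version without derivatives for all $n$, with $j$ extended to $\C\setminus\R$. Since $\C(j,j',j'')=\C(E_2,E_4,E_6)$, Theorem \ref{thm3} establishes the conjecture for homogeneous systems without diagonal families, for all $n$ and with no restriction on the derivatives. Appendix \ref{app} passes from there to inhomogeneous systems, under an assumption on their leading forms. We do not prove the whole conjecture. For example, it predicts density also when diagonal families exist, provided that no modular relation holds on all of $V$ and no $j(p_k)$ is constant. Our method does not reach that case.

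The proofs start from the parameter $C$ of \cite{CL}. For $\tau\in\HH$ and $C\in\PP^1\setminus\{\tau\}$ put
\begin{equation}\label{Pi}
\Pi(\tau,C)=\Big[E_2(\tau)+\frac{6}{\pi i(\tau-C)}:E_4(\tau):E_6(\tau)\Big].
\end{equation}
Rational values of $C$ give the points of $\cE\setminus\{p_\infty\}$. Real values give a real hypersurface $M=\Pi(\HH\times\PP^1(\R))$; see \cite{AR,FTZ} for related Levi-flat hypersurfaces and foliations. On $M$ we define
\begin{equation}\label{theta}
\theta=\Big(\frac{\bar\tau-C}{\tau-C}\Big)^{6}\frac{|\Delta(\tau)|}{\Delta(\tau)}\in S^1,\qquad \Sigma_t=\theta^{-1}(t)\cup\{p_\infty\}.
\end{equation}
The manifold $M$ is the complement of a trefoil knot, and $\theta$ is its Milnor fibration \cite{Mi}. Our key observation is that the compactified fibres $\Sigma_t$ can be deformed in $\cP$ onto an algebraic curve. This leads to the following result.

\begin{theorem}\label{thm4}
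A broad closed algebraic set $V\subset\cP^n$ meets $\Sigma_{t_1}\times\dots\times\Sigma_{t_n}$ for all $t_1,\dots,t_n\in S^1$.
\end{theorem}

Theorem \ref{thm4} produces points of $V$ whose parameters $C_k$ are real. If the $C_k$ are local coordinates on $V$, they can be moved to rational values. Otherwise we use the Ax--Schanuel theorem to lower the number of variables. The use of Ax--Schanuel to control non-isolated intersections is standard in this subject; see \cite{AK,As}.

In Section \ref{sec2} we prove Theorem \ref{thm4}. Section \ref{sec3} studies the curves along which all $C_k$ are constant. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec4}, and Theorem \ref{thm3} and Corollary \ref{cor} in Section \ref{sec5}. Appendix \ref{app} contains the application to inhomogeneous systems.

\section{Intersections with the real hypersurface}\label{sec2}

In this section we prove Theorem \ref{thm4}. We begin with the properties of $\Pi$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL^+(2,\R)$ and $f$ of weight $w$, put $(f|g)(\tau)=(\det g)^{w/2}(c\tau+d)^{-w}f(g\tau)$. Write $y=\im\tau$. The function $E_2^*=E_2-\frac{3}{\pi y}$ is invariant of weight $2$ under $SL(2,\Z)$. The first coordinate in \eqref{Pi} is
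\begin{equation}\label{E2t}
\widetilde E_2(\tau,C)=E_2^*(\tau)+\frac{3}{\pi y}\,\zeta(\tau,C),\qquad \zeta(\tau,C)=\frac{\bar\tau-C}{\tau-C},
\end{equation}
and a direct computation gives
\begin{equation}\label{zeta}
\frac{\zeta(g\tau,gC)}{\im g\tau}=\frac{(c\tau+d)^2}{\det g}\cdot\frac{\zeta(\tau,C)}{y}.
\end{equation}
Note that $|\zeta|=1$ exactly when $C\in\PP^1(\R)$. Let $\cP^\circ$ be the complement in $\cP$ of the curve $\Delta=0$ and of the points $[0:1:0]$ and $[0:0:1]$. We shall use four facts.

\begin{itemize}
\item[(i)] By \eqref{zeta}, $\Pi(\gamma\tau,\gamma C)=\Pi(\tau,C)$ for $\gamma\in SL(2,\Z)$. Since $j$ determines the orbit of $\tau$, the map $\Pi$ identifies $\cP\setminus\{\Delta=0\}$ with the quotient of $\{(\tau,C):C\ne\tau\}$ by $PSL(2,\Z)$. The action is free except at the points $(\tau,\bar\tau)$ with $\tau$ elliptic, which give the two points removed above. So $(\tau,C)$ are local coordinates on $\cP^\circ$, we have $M\subset\cP^\circ$, and $\theta$ is a well-defined smooth function on $M$.

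\item[(ii)] We have $\bE(\gamma\tau)=\Pi(\gamma\tau,\infty)=\Pi(\tau,-d/c)$ for $\gamma\in SL(2,\Z)$. Hence $\Pi(\tau,C)\in\cE$ if and only if $C\in\PP^1(\Q)$.

\item[(iii)] The line field $\ker dC$ on $\cP^\circ$ is algebraic. Indeed, by Ramanujan's equations $\cE$ is tangent to the line field induced by
\[
\tfrac1{12}(x_1^2-x_2)\partial_{x_1}+\tfrac13(x_1x_2-x_3)\partial_{x_2}+\tfrac12(x_1x_3-x_2^2)\partial_{x_3}.
\]
By (ii) and the identity theorem, so are all the curves $C=\text{const}$.

\item[(iv)] The map $(q,u)\mapsto[E_2(q)+\frac{6}{\pi i}u:E_4(q):E_6(q)]$ is a local biholomorphism at every point $(q^0,0)$. For $q^0\ne0$ this is (i), with $u=1/(\tau-C)$. For $q^0=0$ it follows from the expansions of $1/j$ and $x_1x_2/x_3$. We use $(q,u)$ as coordinates near the points of $\cE$.
\end{itemize}

The map $\varpi\colon\PP^2\to\cP$, $[b_1:b_2:b_3]\mapsto[b_1:b_2^2:b_3^3]$, is the quotient by a finite group. A \emph{line} in $\cP$ is the image of a line in $\PP^2$. ``General'' means outside a proper Zariski closed set, and ``very general'' means outside countably many such sets. If $a\in\cP^I$, then $V_a\subset\cP^{I^c}$ denotes the fibre of $V$ over $a$. A subset of the point $\cP^0$ is broad when it is nonempty.

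\medskip
\noindent\textbf{Theorem A.} \cite{Ra} \textit{Let $A_1,\dots,A_r$ be subspaces of a vector space. There are linearly independent vectors $v_s\in A_s$, $1\le s\le r$, if and only if $\dim\sum_{s\in T}A_s\ge|T|$ for every $T\subset\{1,\dots,r\}$.}
\medskip

\begin{lemma}\label{broad}
Let $V\subset\cP^n$ be a closed algebraic set.
\begin{itemize}
\item[(1)] If $V$ is broad, it meets every product of $n$ lines. Otherwise it misses a general product of lines.
\item[(2)] If $V$ is broad, it contains an irreducible broad subvariety of dimension $n$.
\item[(3)] Let $V$ be irreducible and broad of dimension $n$, and let $I\subset\{1,\dots,n\}$. For a general product of lines $Z=\prod_{k\notin I}Z_k$, the set $\pr_I(V\cap(\cP^I\times Z))$ has pure dimension $|I|$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat an irreducible component $W\subset(\PP^2)^n$ of the preimage of $V$. If $\dim\pr_KW<|K|$, then general lines in the factors of $K$ cut $\pr_KW$ down to the empty set.

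Suppose instead that $\dim\pr_KW\ge|K|$ for all $K$, and let $w\in W$ be general. Theorem A gives covectors $\lambda_k\in T^*_{w_k}\PP^2$ that are linearly independent on $T_wW$. The product of the lines through $w_k$ tangent to $\ker\lambda_k$ meets $W$ transversally at $w$. So all nearby products meet $W$. The products that meet $W$ form a Zariski closed set, and (1) follows. For (2), cut $W$ by $\dim W-n$ general hypersurfaces through $w$. The $\lambda_k$ stay independent on the intersection.

For (3), the pairs $(w,Z)$ with $w\in W$ and $w_{I^c}\in Z$ form an irreducible variety. Its fibre over a general $Z$ has pure dimension $|I|$. The independence of the $\lambda_k$ shows that $(w,Z)\mapsto(w_I,Z)$ is an immersion on a dense open set. The complement of that set has dimension less than $|I|$ in a general fibre. So $\pr_I$ is generically finite on every component of that fibre.
\end{proof}

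\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{broad}-(2) we may assume that $V$ is irreducible of dimension $n$. Let $Z_0$ be the line $x_1=0$.

\textbf{Step 1.} We deform $\Sigma_t$ onto $Z_0$.

Let $\eta$ be the Dedekind function. Then $\eta^4|\gamma=\chi(\gamma)\eta^4$ for a character $\chi$ of $SL(2,\Z)$ of order $6$. Let $X$ be the compact modular curve of $\ker\chi$. For $s\in S^1$ and $r\in[0,1]$ put
\[
\psi_{s,r}(\tau)=\Big[\,r\Big(E_2^*(\tau)+\frac{3s}{\pi y}\,\frac{\eta(\tau)^4}{|\eta(\tau)|^4}\Big):E_4(\tau):E_6(\tau)\Big].
\]
This is well defined because $E_4$ and $E_6$ have no common zero. We have $\psi_{s,r}(\gamma\tau)=\psi_{s\chi(\gamma),r}(\tau)$, and $\psi_{s,r}(\tau)\to[r:1:1]$ uniformly as $y\to\infty$. So $\psi_{s,r}$ is a continuous homotopy of maps $X\to\cP$. By \eqref{E2t} and \eqref{theta}, $\psi_{s,1}(X)\subset\Sigma_{s^6}$. At the other end, $\psi_{s,0}$ is a nonconstant holomorphic map of $X$ onto $Z_0$.

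Choose $s_k$ with $s_k^6=t_k$ and let $\Psi=\prod_k\psi_{s_k,1}\colon X^n\to\cP^n$. Then $\Psi_*[X^n]$ is a positive multiple of $[Z_0^n]$.

\textbf{Step 2.} We compute an intersection number.

Let $\widetilde V\subset(\PP^2)^n$ be the preimage of $V$. Its class in $H^{2n}((\PP^2)^n,(\PP^2)^n\setminus\widetilde V;\Q)$ is invariant under the finite covering group. It therefore descends to a class
\[
v\in H^{2n}(\cP^n,\cP^n\setminus V;\Q).
\]
A general product of lines meets $\widetilde V$ in a nonempty finite set. Hence the image of $v$ in $H^{2n}(\cP^n;\Q)$ is positive on $[Z_0^n]$, and so on $\Psi_*[X^n]$. This would be impossible if $\Psi(X^n)$ were contained in $\cP^n\setminus V$.
\end{proof}

Call a closed algebraic set $W\subset\cP^n$ \emph{thick} if the image of $W\cap M^n$ under $(\theta,\dots,\theta)$ has positive measure in $(S^1)^n$. For $n=0$ this means that $W$ is nonempty. By Fubini's theorem, every projection $\pr_KW$ of a thick set is thick.

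\begin{corollary}\label{thick}
If $V\subset\cP^n$ is broad, then for some $I\subset\{1,\dots,n\}$, possibly empty, the fibre of $V$ over $(p_\infty,\dots,p_\infty)\in\cP^I$ is thick.
\end{corollary}

\begin{proof}
For each $t\in(S^1)^n$, Theorem \ref{thm4} gives a point of $V\cap\prod\Sigma_{t_k}$. Let $I$ be the set of its coordinates equal to $p_\infty$. There are finitely many possible $I$, so one of them occurs for a set of $t$ of positive measure.
\end{proof}

\section{Zariski closures of leaves}\label{sec3}

This section shows that an arc along which all $C_k$ are constant has a large Zariski closure. We first describe the subvarieties of $\cP^n$ that come from isogenies.

Let $g_1,\dots,g_r\in GL^+(2,\Q)$ with $g_1$ the identity. Choose a principal congruence subgroup $\Gamma$ with $g_l\Gamma g_l^{-1}\subset SL(2,\Z)$ for all $l$. Let $R$ be the ring of modular forms of even weight for $\Gamma$, graded by half the weight. It is finite over $\C[E_4,E_6]$. Put $A=\operatorname{Spec}R$. Up to the action of $\C^*$, a point $\rho\in A$ other than the vertex is the evaluation $\operatorname{ev}_\tau$ at some $\tau\in\HH$, or the evaluation $f\mapsto(f|\alpha)(i\infty)$ at a cusp, where $\alpha\in SL(2,\Z)$.

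The function $h_l=E_2^*|g_l-E_2^*$ is holomorphic and belongs to $R$. For $(x,\rho)\in\C\times A$, different from the vertex, put
\[
\pi_l(x,\rho)=[\,x+\rho(h_l):\rho(E_4|g_l):\rho(E_6|g_l)\,].
\]
These maps are morphisms on the projective surface $\operatorname{Proj}R[x]$, because $E_4|g_l$ and $E_6|g_l$ have no common zero. By \eqref{E2t} and \eqref{zeta},
\begin{equation}\label{pil}
\pi_l(\widetilde E_2(\tau,C),\operatorname{ev}_\tau)=\Pi(g_l\tau,g_lC).
\end{equation}
We call the image of $(\pi_1,\dots,\pi_r)$ in $\cP^r$ a \emph{Hecke diagonal}, and we call its first coordinate the \emph{leader}. For $r=1$ it is $\cP$ itself.

\begin{lemma}\label{hecke}
Let $(p_1,\dots,p_r)$ lie on a Hecke diagonal. If $p_1=p_\infty$, then every $p_l$ equals $p_\infty$. If $p_1=\bE(\tau)$ with $\tau\in\HH$, then every $p_l$ equals $\bE(g\tau)$ for some $g\in GL^+(2,\Q)$.
\end{lemma}

\begin{proof}
In the first case we may assume that $\rho$ is the evaluation at a cusp $\alpha\infty$, and then $x=1$. Write $g_l\alpha=\gamma\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $\gamma\in SL(2,\Z)$. Then $p_l=[\frac ad:(\frac ad)^2:(\frac ad)^3]=p_\infty$.

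In the second case, (i) and \eqref{pil} give $p_l=\Pi(g_l\alpha\tau,g_l\alpha\infty)$ for some $\alpha\in SL(2,\Z)$. Write $g_l\alpha=\gamma g$ with $\gamma\in SL(2,\Z)$ and $g$ upper triangular. Then $p_l=\Pi(g\tau,\infty)=\bE(g\tau)$.
\end{proof}

A \emph{special subvariety} of $\cP^J$ is a product $S$ of Hecke diagonals, one for each class of a partition of $J$ into $m$ classes. There are countably many of them. For a closed set $Y\subset\cP^J$, let $Y[S]\subset\cP^m$ be the projection of $Y\cap S$ to the leaders. By Lemma \ref{hecke}, every solution of $Y[S]$ comes from a solution of $Y$.

Call a closed set $T\subset\cP^m$ \emph{very broad} if its fibre over every point of every single factor is broad. Equivalently, $T$ meets $Z_1\times\dots\times Z_m$ whenever one $Z_\nu$ is a point and the others are lines. For $m\ge 1$, such a set is broad and has dimension greater than $m$.

\begin{proposition}\label{leaf}
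Let $J\neq\emptyset$, and let $Y\subset\cP^J$ be a closed algebraic set containing an arc $(\Pi(\tau_l(t),C_l))_{l\in J}$. Suppose that the $\tau_l(t)$ are nonconstant holomorphic functions and that the $C_l\in\PP^1$ are constants. Then there is a special subvariety $S$ such that $Y[S]$ is very broad. Two indices $k,l$ lie in the same class of $S$ exactly when $\tau_l=g\tau_k$ for some $g\in GL^+(2,\Q)$.
\end{proposition}

The transcendence input is the Ax--Schanuel theorem of Pila and Tsimerman. We state the case of one derivation, using $\C(j,j',j'')=\C(E_2,E_4,E_6)$.

\medskip
\noindent\textbf{Theorem B.} \cite[Theorem 1.3]{PT} \textit{Let $\tau_1(t),\dots,\tau_m(t)$ be nonconstant holomorphic germs with values in $\HH$, no two of which are related by an element of $GL^+(2,\Q)$. Then the $4m$ functions $\tau_\nu,E_2(\tau_\nu),E_4(\tau_\nu),E_6(\tau_\nu)$ generate a field of transcendence degree at least $3m+1$ over $\C$.}
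\medskip

We also need an elementary lemma. Denote the coordinates on the $\nu$-th factor of $(\C\times\C^3)^m$ by $(z_\nu,b_\nu)$.

\begin{lemma}\label{lines}
Let $W\subset(\C\times\C^3)^m$ be irreducible, with $\dim\pr_KW\ge3|K|$ for all $K$. Let $B\subset\C$ be a finite set such that no $z_\nu$ is constant on $W$ with value in $B$. Let $U_\nu\subset\C\times\C^3$ be open sets. Suppose that for every $\nu$ and every $z\notin B$ there is an affine line $L\subset\C^3$ such that $\{z'\}\times L'\subset U_\nu$ for all pairs $(z',L')$ near $(z,L)$. Then $W$ meets $U_1\times\dots\times U_m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $w\in W$ be general. Let $N_\nu\subset T_w^*W$ be spanned by $dz_\nu$ and the three components of $db_\nu$, and put $N_K=\sum_{\nu\in K}N_\nu$. Then $\dim N_K\ge3|K|$. Call $K$ \emph{tight} if equality holds. The inequality
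\[
\dim N_{K\cap K'}+\dim N_{K\cup K'}\le\dim N_K+\dim N_{K'}
\]
shows that intersections of tight sets are tight. If there are nonempty tight sets, we renumber so that $1$ lies in a minimal one, $K_0$.

\textbf{Step 1.} If $z_1$ is nonconstant and $1\notin K$, then $\dim(N_K+\C\,dz_1)\ge3|K|+1$.

This is clear unless $K$ is nonempty and tight. In that case $K\cap K_0=\emptyset$ by minimality. Since $\dim N_{K\cup K_0}\ge3|K|+3|K_0|$, we get $N_K\cap N_{K_0}=0$. Hence $dz_1\notin N_K$.

\textbf{Step 2.} We cut the first factor down to a line.

Let $N_1'$ be the span of $db_1$. For $1\notin K$ we have $\dim(N_K+N_1)\ge3|K|+3$, and hence $\dim(N_K+N_1')\ge3|K|+2$. So Theorem A applies to the following list of subspaces: $\C\,dz_1$, two copies of $N_1'$, and three copies of each $N_\nu$ with $\nu>1$. If $z_1$ is constant we omit $\C\,dz_1$ from the list.

The two covectors chosen from $N_1'$ define an affine line $L$ through $b_1(w)$. Let $W'$ be the component through $w$ of
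\[
W\cap\{z_1=z_1(w),\ b_1\in L\}.
\]
It is smooth at $w$, and $\dim\pr_KW'\ge3|K|$ whenever $1\notin K$.

The independence just used is a Zariski open condition on the pair $(w,L)$, and so is the condition that no $z_\nu(w)$ lies in $B$. The independence also shows that $(w,L)\mapsto(z_1(w),L)$ is dominant, onto the space of all pairs $(z,L)$ if $z_1$ is nonconstant, and onto the space of lines otherwise. We may therefore choose $(w,L)$ with $\{z_1(w)\}\times L\subset U_1$.

\textbf{Step 3.} By induction, the closure of the projection of $W'$ to the last $m-1$ factors meets the open set $U_2\times\dots\times U_m$. So does the projection itself, since it is dense in its closure. All points of $W'$ have their first coordinate in $U_1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{leaf}]
Partition $J$ as in the statement, and call the leaders $\tau_1,\dots,\tau_m$. For $l$ in the class of $\nu$, write $\tau_l=g_l\tau_\nu$ and $c_l=g_l^{-1}C_l$. The $g_l$ define $S$, and we use the same $\Gamma$ for all classes. Let $B$ be the set of the finite numbers $c_l$.

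Let $\widehat W\subset(\C\times\C\times A)^m$ be the Zariski closure of the arc
\[
(z_\nu,x_\nu,\rho_\nu)=(\tau_\nu,E_2(\tau_\nu),\operatorname{ev}_{\tau_\nu}),\qquad1\le\nu\le m.
\]
By \eqref{pil}, the formula
\begin{equation}\label{map}
p_l=\pi_l\Big(x_\nu+\frac{6}{\pi i(z_\nu-c_l)},\ \rho_\nu\Big)
\end{equation}
maps this arc into $Y$. Hence it maps into $Y$ every point of $\widehat W$ at which it is defined.

The maps $(x,\rho)\mapsto(x,\rho(E_4),\rho(E_6))$ and $b\mapsto(b_1,b_2^2,b_3^3)$ are finite and surjective onto $\C^3$. Push $\widehat W$ forward by the first, pull it back by the second, and take an irreducible component $W\subset(\C\times\C^3)^m$. Theorem B gives
\[
\dim\pr_KW\ge3|K|+1\quad\text{for all }K\ne\emptyset.
\]
Fix a class, say the first. For a general line $Z'\subset\PP^2$, cut $W$ by the condition that $b_1$ lies in the plane over $Z'$. Let $W'$ be a component through a general point of $W$. Then $\dim\pr_KW'\ge3|K|$ for all $K$, and no $z_\nu$ is constant on $W'$ with value in $B$.

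Let $Z_1,\dots,Z_m\subset\PP^2$ be lines and let $\varepsilon>0$. Let $U_\nu$ be the set of $(z,b)$ with
\[
|b|>1/\varepsilon,\qquad |b|\,|z-c|>1/\varepsilon\ \ (c\in B),\qquad \operatorname{dist}([b],Z_\nu)<\varepsilon .
\]
The hypothesis of Lemma \ref{lines} holds: take for $L$ a line in the plane over $Z_\nu$ that is far from the origin. So $W'$ meets $\prod U_\nu$.

Take a corresponding point of $\widehat W$, and let $|b_\nu|^{-1}\in\C^*$ act on $(x_\nu,\rho_\nu)$. The result stays in a compact set that avoids the vertex. Along a sequence $\varepsilon\to0$ it converges to some $\xi_\nu$. After this rescaling, the second summand in \eqref{map} is $O(\varepsilon)$. Therefore $p_l\to\pi_l(\xi_\nu)$, and the limit lies in $Y\cap S$. Its leaders lie in
\[
\varpi(Z_1\cap Z')\times\varpi(Z_2)\times\dots\times\varpi(Z_m).
\]
The point $Z_1\cap Z'$ can be any general point of $\PP^2$, and $Y[S]$ is closed. Hence $Y[S]$ is very broad.
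\end{proof}

\section{Existence of solutions}\label{sec4}

We can now prove Theorems \ref{thm1} and \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm2}]
We show by induction on $n$ that every thick set and every broad set in $\cP^n$ has a solution. This is trivial for $n=0$. By Corollary \ref{thick} it is enough to treat a thick set $W\subset\cP^n$, assuming both assertions for fewer variables.

By Noetherianity we may assume that no proper closed algebraic subset of $W$ is thick. Then $W$ is irreducible and meets $M^n$. Write $C=(C_1,\dots,C_n)$. Let $W^\circ$ be the set of smooth points of $W\cap(\cP^\circ)^n$ at which the ranks of $dC$ and of all the maps $(dC,dp_k)$ are maximal. By (iii) this is a nonempty Zariski open subset of $W$. Its complement is not thick, so
\begin{equation}\label{pos}
\text{the image of $W^\circ\cap M^n$ in $(S^1)^n$ has positive measure.}
\end{equation}

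\textbf{Case 1.} $dC$ is injective on $W^\circ$.

Locally, $r=\dim W$ of the functions $C_k$ are coordinates on $W^\circ$, and they are real on $M^n$. So $W^\circ\cap M^n$ has Hausdorff dimension at most $r$, and \eqref{pos} forces $r=n$. Thus $C$ is a local biholomorphism at a point of $W^\circ\cap M^n$. It takes rational values nearby, and these give solutions by (ii).

\textbf{Case 2.} $dC$ is not injective on $W^\circ$.

Let $J\ne\emptyset$ be the set of $k$ for which $dp_k$ does not vanish on $\ker dC$. Through each point of $W^\circ$ there is an arc in a fibre of $C$ along which $p_k$ is nonconstant for $k\in J$ and constant for $k\notin J$.

Put $W_1=\pr_{J^c}W$. For a special subvariety $S\subset\cP^J$, consider the set of $a\in W_1$ such that $W_a[S]$ is very broad. It is Zariski closed, because for each product of a point and lines, meeting that product is a closed condition on $a$. By Proposition \ref{leaf}, these countably many sets cover $\pr_{J^c}W^\circ$. Hence one of them is the whole of $W_1$. Fix the corresponding $S$, with $m$ classes.

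The set $W_1$ is thick and involves fewer than $n$ variables, so it has a solution $a$. The fibre of $W_a[S]$ over $p_\infty$ in the first factor is a broad subset of $\cP^{m-1}$. Since $m-1<n$, it has a solution. By Lemma \ref{hecke} this gives a solution of $W_a$, and hence of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $F_k$ have weight $(w_{k1},\dots,w_{kn})$, and let $V\subset\cP^n$ be the common zero set of the corresponding polynomials. On a product of $n$ lines in $(\PP^2)^n$, the form $F_k$ is a section of $\mathcal O(w_{k1}/2,\dots,w_{kn}/2)$. The product of the first Chern classes of these bundles is the permanent of the matrix $(w_{kl}/2)$. It is positive because $w_{kk}>0$. So $V$ meets every product of lines. By Lemma \ref{broad} it is broad, and Theorem \ref{thm2} applies.
\end{proof}

\section{Density of solutions}\label{sec5}

The solution given by Theorem \ref{thm2} may have coordinates at the cusp, and it need not be isolated. In this section we find a solution that can nevertheless be deformed to a real family.

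Let $p$ be a solution of $V\subset\cP^n$, and let $(q_k,u_k)$ be the coordinates (iv) near $p_k$. We say that $V$ \emph{spreads} at $p$ if the following holds. For every $R>0$ and every finite set $\mathcal L$ of nonzero linear forms on $\R^n$, there are points of $V$ arbitrarily close to $p$ at which all $u_k$ are nonzero and
\begin{equation}\label{spread}
|\ell(\log|u_1|,\dots,\log|u_n|)|>R\quad\text{for all }\ell\in\mathcal L.
\end{equation}

\begin{proposition}\label{prop-spread}
Let $V\subset\cP^n$ be irreducible and broad of dimension $n$, with no diagonal family. Then $V$ spreads at one of its solutions.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose a minimal nonempty set $I$ for which there is $a\in\cE^I$ with $V_a$ broad. Such a set exists, since $I=\{1,\dots,n\}$ qualifies by Theorem \ref{thm2}. Say $I=\{1,\dots,r\}$. Let $N\subset\cP^r$ be a neighbourhood of $a$ with coordinates $(q_k,u_k)$.

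For a product $Z$ of $n-r$ lines put
\[
V^Z=V\cap(\cP^r\times Z),\qquad B^Z=\pr_IV^Z.
\]
Then $a\in B^Z$, because $V_a$ is broad.

\textbf{Step 1.} For very general $Z$, the point $a$ is isolated in $B^Z\cap\{u_1=\dots=u_r=0\}$.

Suppose that $a$ is not isolated for some $Z$. Then $B^Z$ contains a nonconstant arc of solutions through $a$. Let $J\subset I$ be the set of its nonconstant coordinates, and put $a'=a_{I\setminus J}$. Proposition \ref{leaf}, with all $C_l=\infty$, gives a special subvariety $S\subset\cP^J$ such that $(B^Z)_{a'}[S]$ is very broad.

For fixed $J$ and $S$ this is a Zariski closed condition on $Z$. So if Step 1 fails, one pair $(J,S)$ satisfies the condition for all $Z$. Let $T\subset\cP^m\times\cP^{n-r}$ be the projection of $V_{a'}\cap(S\times\cP^{n-r})$ to the leaders and the last $n-r$ coordinates. By Lemma \ref{broad}, the fibre of $T$ over every point of each of the first $m$ factors is broad.

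Suppose first that some class contains, besides its leader $k$, another index $l$. For every $\tau\in\HH$, apply Theorem \ref{thm2} to the fibre of $T$ over $p_k=\bE(\tau)$. By Lemma \ref{hecke} we obtain a solution of $V$ with $\tau_k=\tau$ and $\tau_l=g\tau$ for some $g\in GL^+(2,\Q)$. One $g$ occurs for uncountably many $\tau$. For this $g$, the solutions with $\tau_l=g\tau_k$ form an analytic set, and $\tau_k$ is nonconstant on one of its countably many components. This gives a diagonal family, which is excluded.

So all classes are singletons and $T=V_{a'}$. Thus $V_{a'}$ is broad, of dimension greater than $n-|I\setminus J|$. If $J\ne I$, this contradicts the minimality of $I$. If $J=I$, it contradicts $\dim V=n$. Step 1 is proved.

\textbf{Step 2.} We find a broad subvariety of $V_a$ that is reached by proper intersections.

A \emph{chain} is a sequence $D_0\supset D_1\supset\dots\supset D_r$ of analytic subsets of $N\times\cP^{n-r}$ with these properties:
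\begin{itemize}
\item $D_0$ is an irreducible component of $V\cap(N\times\cP^{n-r})$;
\item $u_k\not\equiv0$ on $D_{k-1}$, and $D_k$ is an irreducible component of $D_{k-1}\cap\{u_k=0\}$.
\end{itemize}
Then $\dim D_k=n-k$, and there are countably many chains. We claim that for some chain, $D_r=\{a\}\times W$ with $W$ algebraic and broad.

Let $Z$ be very general. By Lemma \ref{broad}-(3), $B^Z$ has pure dimension $r$. Let $B_0$ be a component of $B^Z\cap N$ through $a$, and let $B_k$ be a component of $B_{k-1}\cap\{u_k=0\}$ through $a$. Step 1 gives $B_r=\{a\}$. So the dimension drops by one at each stage, and $u_k\not\equiv0$ on $B_{k-1}$.

The map $V^Z\to B^Z$ is proper and surjective. By Remmert's theorem we can choose, one after another, irreducible analytic sets $V_0'\supset\dots\supset V_r'$ in $V^Z\cap(N\times\cP^{n-r})$ such that $V_k'$ maps onto $B_k$. Then $u_k$ vanishes on $V_k'$ but not on $V_{k-1}'$. Choosing components $D_k\supset V_k'$ in turn, we obtain a chain such that $D_r$ meets $\{a\}\times Z$.

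For any chain, the fibre $(D_r)_a\subset\cP^{n-r}$ is algebraic by Chow's theorem. If none of these countably many fibres were broad, a very general $Z$ would miss them all. So one of them is broad, and it has dimension at least $n-r$. Since $D_r$ is irreducible of dimension $n-r$, it equals this fibre. The claim follows.

\textbf{Step 3.} We complete the induction.

The variety $W\subset V_a$ is irreducible and broad of dimension $n-r$. A diagonal family of $W$ would be one of $V$. So $W$ spreads at a solution $p'$. We show that $V$ spreads at $(a,p')$.

Fix $R$ and $\mathcal L$. Choose $w_r\in D_r$ close to $(a,p')$, with $u_{r+1},\dots,u_n$ nonzero, so that \eqref{spread} holds for the forms that involve only the last $n-r$ variables. Suppose that $w_k\in D_k$ has been chosen, where $k\ge1$. The zero set of $u_k$ is nowhere dense in $D_{k-1}$. So there are points $w_{k-1}\in D_{k-1}$ arbitrarily close to $w_k$ with $u_k\ne0$, and $\log|u_k|\to-\infty$ as they approach $w_k$. If $w_{k-1}$ is close enough, the earlier inequalities persist, and \eqref{spread} holds also for the forms whose first nonzero coefficient is the $k$-th. The point $w_0$ has the required properties.
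\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $V$ spread at $p$. No $q_k$ vanishes identically on a branch of $V$ at $p$, by the assumption on $\Delta(p_k)$. Discard the branches on which some $u_k$ vanishes identically. By resolution of singularities \cite{BM}, the remaining branches have a proper modification by a manifold on which $\prod_kq_ku_k$ has normal crossings. At each point over $p$ there are local coordinates $x_1,\dots,x_n$ and exponent vectors $\alpha_k,\beta_k$ with nonnegative entries such that
\[
u_k=x^{\alpha_k}\cdot\text{unit},\qquad q_k=x^{\beta_k}\cdot\text{unit}.
\]
If $\alpha_1,\dots,\alpha_n$ are linearly dependent, then a nonzero linear form in the $\log|u_k|$ is bounded near that point. The fibre over $p$ is compact and $V$ spreads at $p$. Hence at some point the $\alpha_k$ are linearly independent. There we may multiply the $x_l$ by units so that $u_k=x^{\alpha_k}$ exactly.

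For large $T>0$ substitute $x_l=e^{-T+\xi_l}$ with $|\xi_l|<1$, and choose holomorphic branches $\tau_k=\frac1{2\pi i}\log q_k=O(T)$. By (iv), the corresponding point of $V$ is $(\Pi(\tau_k,C_k))_k$ with $C_k=\tau_k-1/u_k$. Let $|\alpha_k|\ge1$ be the sum of the entries of $\alpha_k$. Then
\[
e^{-T|\alpha_k|}\,C_k\longrightarrow-e^{-\langle\alpha_k,\xi\rangle}\quad\text{uniformly as }T\to\infty .
\]
The limit map takes the value $(-1,\dots,-1)$ at $\xi=0$, and its differential there is invertible. So for large $T$ there is a point $\xi$ at which $C=(C_1,\dots,C_n)$ is real and $dC$ is invertible.

Inverting, we obtain a holomorphic map $C\mapsto\tau(C)\in\HH^n$, defined near a point of $\R^n$, such that
\[
\phi(C):=(\Pi(\tau_k(C),C_k))_k\in V.
\]
By (i), $\phi$ is a local embedding. Its image is therefore Zariski dense in $V$. The rational points of any real box form a uniqueness set for holomorphic functions, so their images are Zariski dense too.

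Choose the box $U$ so that $\phi(U)$ consists of smooth points of $V$. Then $C$ is a system of local coordinates on $V$ along $\phi(U)$. By (ii), if $C=(-d_k/c_k)_k\in U$, then $\phi(C)=(\bE(\gamma_k\tau_k(C)))_k$. This solution is isolated in $\D^n$, because the solutions near it in $\D^n$ have the same value of $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) After renumbering, a given point of $\PP^n$ is $[1:a_1:\dots:a_n]$. Apply Theorem \ref{thm1} to the forms $F_k-a_kF_0$.

(2) By Theorem \ref{thm3} it suffices to exclude a diagonal family. Such a family consists of non-isolated solutions. Let $J$ be the set of its nonconstant coordinates, and let $a$ be its constant part. By Proposition \ref{leaf}, $V_a[S]$ is very broad for some $S$ having a class with at least two elements. Apply Theorem \ref{thm2} to the fibre over $p_\infty$ in the leader of that class. By Lemma \ref{hecke} we get a solution of $V$ with two coordinates equal to $p_\infty$.
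\end{proof}

\appendix
\section{Application}\label{app}

Here we apply Theorem \ref{thm3} to inhomogeneous systems in which the $\tau_k$ also occur polynomially. The passage to leading forms by Rouch\'e's theorem follows \cite{EH,AEM}.

Write $E=(E_2,E_4,E_6)$. Let $P_1,\dots,P_n$ be nonzero polynomials in $z\in\C^n$ and $X=(X_1,\dots,X_n)\in(\C^3)^n$, and consider
\begin{equation}\label{sys}
P_k\big(\tau_1,\dots,\tau_n;E(\tau_1),\dots,E(\tau_n)\big)=0,\qquad1\le k\le n.
\end{equation}
The \emph{leading form} $F_k(z;X)$ of $P_k$ is the sum of its terms of lexicographically largest weight $(w_{k1},\dots,w_{kn})$ in $X$.

\begin{theorem}
Suppose that for some $x\in\R^n$ the common zero set of the $F_k(x;\cdot)$ in $\cP^n$ has an irreducible component satisfying the hypotheses of Theorem \ref{thm3}. Then the points $(\tau,E(\tau))$ given by the isolated solutions $\tau\in\HH^n$ of \eqref{sys} are Zariski dense in some irreducible component of $\{P_1=\dots=P_n=0\}\subset\C^{4n}$.
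\end{theorem}

\begin{proof}
Let $G_k(x',C,\tau)$ be the value of $F_k(x';X)$ at $X_l=(\widetilde E_2(\tau_l,C_l),E_4(\tau_l),E_6(\tau_l))$. Theorem \ref{thm3} gives a solution that lies on no other component. So there are $C^0\in\R^n$ and $\tau^0\in\HH^n$ such that $\tau^0$ is an isolated zero of $G(x,C^0,\cdot)$. Let $\mathcal Y$ be an irreducible branch of $\{G=0\}$ at $(x,C^0,\tau^0)$. It has dimension $2n$, and it is a finite branched cover of a neighbourhood of $(x,C^0)$.

Take a point $(x',C,\tau)\in\mathcal Y$ with $x'$ and $C$ real. Choose sequences $\gamma_l\in SL(2,\Z)$ with
\[
\frac{a_l}{c_l}\to x_l',\qquad-\frac{d_l}{c_l}\to C_l,\qquad|c_n|\to\infty,\qquad\frac{\log|c_l|}{\log|c_{l+1}|}\to\infty\ \ (l<n).
\]
For instance, take $\gamma_l=\alpha\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)\beta^{-1}$ with $\alpha\infty$ near $x_l'$, $\beta\infty$ near $C_l$ and $N$ large. By \eqref{E2t} and \eqref{zeta},
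\[
\prod_l(c_l\tau_l'+d_l)^{-w_{kl}}\,P_k(\gamma\tau';E(\gamma\tau'))\longrightarrow G_k(x',C,\tau')
\]
uniformly for $\tau'$ near $\tau$. By Rouch\'e's theorem in several variables, \eqref{sys} has isolated solutions $\gamma\tau'$ with $\tau'\to\tau$.

Let $Y\subset\C^{4n}$ be the Zariski closure of the isolated solutions, and suppose that $\dim Y<3n$. Embed $\mathcal Y$ in $\C^n\times\cP^n$ by means of $\Pi$. Choose rational functions $\varphi=(\varphi_1,\dots,\varphi_{2n})$ on $\C^n\times\cP^n$ that are regular and algebraically independent on $\mathcal Y$. Some nonzero polynomial in $\varphi$ and $\Delta(X_1),\dots,\Delta(X_n)$ vanishes on the solutions constructed above.

At these solutions $|\Delta(X_l)|\asymp|c_l|^{12}$. So the lexicographically leading coefficient of that polynomial, which is a nonzero polynomial in $\varphi$, vanishes at every point of $\mathcal Y$ with $(x',C)$ real. These points form a uniqueness set in $\mathcal Y$, and this contradicts the choice of $\varphi$.

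Hence $\dim Y\ge3n$. Every component of $\{P=0\}$ through an isolated solution has dimension exactly $3n$, so $Y$ contains one of them.
\end{proof}

\end{document}
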